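# Line shape and optimal gain of sequential vibrational resonance

Claude

*Autonomous unpublished manuscript*

## Abstract

The response of a particle in a cosine potential to a slow signal and a fast drive is derived with controlled errors. The accepted theory of sequential vibrational resonance limits every peak to the response of a free particle. We show that this limit does not hold. In the overdamped system the low-frequency response is obtained for every drive frequency Ω, signal amplitude and initial condition, and for weak signals it exceeds the free-particle value at every resonance. As Ω → 0, the largest possible gain is asymptotic to $0.728\ldots\sqrt\Omega\,e^{1/\Omega}$, with a constant given in closed form. In the underdamped system with a fast drive, each zero of the Bessel function carries three or four peaks of the linear response, rather than two. A signal of finite amplitude produces resonant windows with sharp edges, which had been seen in simulations.

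## 1. Introduction

Vibrational resonance (VR), the enhancement of a slow signal by a fast drive, was described by Landa and McClintock [1] and has since been studied in many nonlinear systems [2]. Yang and Liu [3] found that in a periodic potential it recurs regularly as the drive grows, and called this sequential VR. Periodic potentials were also treated by Rajasekar, Abirami and Sanjuán [4], and high-order averaging was applied to a VR model by Murua and Sanz-Serna [5].

We consider the two models of [3],

$$\ddot x+\delta\dot x+\sin x=f\cos\omega t+F\cos\Omega t, \tag{1}$$

$$\dot x+\sin x=f\cos\omega t+F\cos\Omega t, \tag{2}$$

with $\omega\ll\Omega$. The response amplitude is

$$Q=|\chi|/\omega,\qquad \chi=\frac2f\langle\dot x\,e^{-i\omega t}\rangle. \tag{3}$$

The brackets denote the long-time mean. If it does not converge, our statements hold for every limit point. For bounded $x$, (3) is the usual Fourier amplitude divided by $f$, and a uniform drift does not contribute to it.

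By averaging and linearizing, Yang and Liu obtained

$$Q=\frac1{\sqrt{(|J_0(\Lambda)|-\omega^2)^2+\delta^2\omega^2}},\qquad Q=\frac1{\sqrt{J_0(F/\Omega)^2+\omega^2}} \tag{4}$$

for (1) and (2) respectively, where $\Lambda=F/(\Omega\sqrt{\Omega^2+\delta^2})$. The recent review [2] follows this treatment. It implies the ceilings $\delta\omega Q\le1$ and $\omega Q\le1$.

The closest other work concerns Josephson junctions, mostly with a constant bias in place of the signal. For (1), Rasmussen et al. [6] derived by formal averaging a second harmonic of the effective potential, and Isohätälä et al. [7] studied the associated symmetry breaking. For (2), Klimenko and Romaskevich [8] proved that the locking interval shrinks to a point at infinitely many amplitudes. Isohätälä and Alekseev [9] described the exchange of stability at these points and found small-signal amplification near even harmonics of the drive. For slow drives, the gaps between locking regions are known to be exponentially narrow [10], and Glutsyuk [11] has determined the limiting positions of the zero-width points near $F=1$.

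The central result of this paper is the optimal gain of (2):

$$\sup_{F\ge0,\ f>0}\ \lim_{\omega\to0}\omega Q=(C_*+o(1))\sqrt\Omega\,e^{1/\Omega}\quad(\Omega\to0),\qquad C_*=\frac{\sqrt2\,e\,k_*E(k_*)}{\pi^{3/2}}. \tag{5}$$

Here $K$ and $E$ are the complete elliptic integrals and $k_*\approx0.909$ is the modulus with $K=2E$, so $C_*\approx0.728$. Section 2 corrects the number of peaks in (1) and treats finite signals. Section 3 gives the response of (2) at every Ω and proves (5). Section 4 contains the conclusions.

## 2. Underdamped system

We first separate the motions exactly. Choose $\theta=\Omega t+\phi$ so that $\Lambda\cos\theta$ solves $\ddot x+\delta\dot x=F\cos\Omega t$. Put $u=x-\Lambda\cos\theta$, $J=J_0(\Lambda)$, $B=f\cos\omega t$, and

$$\gamma(u,\theta)=\operatorname{Im}\sum_{n\ne0}\frac{i^nJ_n(\Lambda)}{in+\delta/\Omega}\,e^{i(u+n\theta)},\qquad p=\dot u+\frac\gamma\Omega. \tag{6}$$

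Since $\gamma_\theta+(\delta/\Omega)\gamma=\sin(u+\Lambda\cos\theta)-J\sin u$, equation (1) is equivalent to

$$\dot u=p-\frac\gamma\Omega,\qquad \dot p=-\delta p-J\sin u+B+\frac{\gamma_u}\Omega\Big(p-\frac\gamma\Omega\Big). \tag{7}$$

The θ-mean of γ vanishes. At $\delta/\Omega=0$, Parseval's formula gives the mean of $\gamma\gamma_u$ as $-\kappa\sin2u$, where

$$\kappa=\sum_{n\ge1}(-1)^{n+1}J_n(\Lambda)^2/n^2. \tag{8}$$

This is the coefficient found in [6]. We need its sign at an arbitrary positive zero $z$ of $J_0$.

*Sign of κ.* Let $\Sigma_o$ and $\Sigma_e$ be the sums of $J_n(z)^2$ over odd and even $n\ge1$, so that $\Sigma_o+\Sigma_e=1/2$. The Bessel recurrence and $J_0(z)=0$ give
$$|J_{2m}|\le\frac2z\sum_{n<2m,\ n\text{ odd}}n|J_n|.$$
By Cauchy–Schwarz, $J_{2m}^2/(2m)^2\le4m\Sigma_o/(3z^2)$. The even terms of (8) with $2m\le\sqrt z$ therefore total at most $\Sigma_o/(3z)$ in absolute value, and the other even terms at most $\Sigma_e/z$.

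For $y(r)=\sqrt r\,J_0(r)$, Bessel's equation shows that $y'^2+(1+1/(4r^2))y^2$ decreases to its limit $2/\pi$. Hence $zJ_1(z)^2\ge2/\pi$, and

$$\kappa\ge\Big(\frac2\pi-\frac12\Big)\frac1z>0. \tag{9}$$

*Infinitesimal signal.* Fix $z$, with its value of κ, and constants $d,\nu>0$. To resolve the peaks near $z$, set
$$\delta=d/\Omega,\qquad \omega=\nu/\Omega,\qquad J=b/\Omega^2,\qquad |b|\le b_0,$$
where $b_0>2\kappa+\nu^2$. Near $z$, $b$ is a monotone function of $F$. With $q=\Omega p$ and $\varepsilon=\Omega^{-2}$, (7) reads

$$u_\theta=\varepsilon(q-\gamma),\qquad q_\theta=\varepsilon\big[-dq-b\sin u+\gamma_u(q-\gamma)+\Omega^2B\big]. \tag{10}$$

Take $B=0$ and split a $2\pi$-periodic solution into its mean $(X,\bar q)$ and a remainder. The mean $\bar q$ equals the mean of γ, and the oscillation of $q$ is at most $C\varepsilon(1+\max|q|)$. So $q$ is bounded and the remainder is $O(\varepsilon)$. The implicit function theorem determines the remainder, and then $\bar q=O(\varepsilon)$, as analytic functions of $(X,b,\varepsilon)$.

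One scalar equation is left. It is odd and $2\pi$-periodic in $X$, because (10) is invariant under $(u,q,\theta)\mapsto(-u,-q,\theta+\pi)$. It therefore has the form
$$\sin X\,[\,b-2\kappa\cos X+O(\varepsilon)\,]=0,$$
with a bracket analytic in $\cos X$. Its solutions are $X=0$, $X=\pi$, and a mirror pair that exists for $b_-<b<b_+$, where $b_\pm=\pm2\kappa+O(\varepsilon)$.

Let $\varepsilon N(\theta)$ be the Jacobian of (10) along such a solution. The monodromy matrix is $\mathbf 1+2\pi\varepsilon D$, where $D$ is analytic and
$$D|_{\varepsilon=0}=\begin{pmatrix}0&1\\-\sigma&-d\end{pmatrix},\qquad \sigma=b\cos X-2\kappa\cos2X.$$
The linear response is $\Omega^2f\operatorname{Re}(y(\theta)e^{i\omega t})$, where $y$ is the periodic solution of
$$y_\theta=\varepsilon[(N-i\nu)y+(0,1)^T].$$
The same splitting shows that $y$ is analytic in the parameters. The mean $\bar y_1$ of its first component equals $(\sigma-\nu^2+id\nu)^{-1}$ at $\varepsilon=0$, and $Q=\Omega^2|\bar y_1|$.

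By the symmetry, $\det D$ and $\bar y_1$ are even in $X$, hence analytic in $\cos X$. Along each branch they therefore converge with all $b$-derivatives as $\varepsilon\to0$, up to the branch points.

The determinant vanishes at the branch points, since the periodic solution is not locally unique there. The zeros of its limit σ are simple, so it has no other zeros. As $\operatorname{tr}D\to-d$, a branch is asymptotically stable exactly where $\det D>0$. The stable states are thus $X=0$ for $b>b_+$, $X=\pi$ for $b<b_-$, and the mirror pair in between. On them

$$\frac Q{\Omega^2}\to\frac1{\sqrt{(\sigma-\nu^2)^2+d^2\nu^2}},\qquad \sigma=\begin{cases}|b|-2\kappa,&|b|\ge2\kappa,\\ 2\kappa-b^2/(2\kappa),&|b|\le2\kappa.\end{cases} \tag{11}$$

If $\nu^2\ne2\kappa$, the smooth critical points of this limit are nondegenerate. Its two corners are minima with nonzero one-sided slopes. The number of maxima is therefore the same for small ε as in the limit.

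**Result 1.** *Fix any positive zero of $J_0$ and the constants $d,\nu,b_0$. For all large Ω, the linear response has exactly four local maxima in $|b|<b_0$ if $(\omega\Omega)^2<2\kappa$, and exactly three if $(\omega\Omega)^2>2\kappa$.*

The two peaks predicted by (4) correspond to $\kappa=0$, which (9) excludes.

*An estimate for slow signals.* For finite $f$ we use a quantitative form of the familiar quasi-static approximation. Let $v_-\le v\le v_+$ be nondecreasing functions on $[-f,f]$, bounded in modulus by $\bar v$. Suppose that for all large $t_1<t_2$,

$$(t_2-t_1)v_-(\min B)-L\le Y(t_2)-Y(t_1)\le(t_2-t_1)v_+(\max B)+L, \tag{12}$$

with the extrema taken over $[t_1,t_2]$.

Divide each signal period into $n$ pieces of length $\tau=2\pi/(n\omega)$. On one piece, $Y-\int v(B)\,dt$ varies by at most $L+\tau[v_+(\max B)-v_-(\min B)]$. By parts, the integral of its derivative against $e^{-i\omega t}$ is at most $1+2\pi$ times this amount. The total variation of each of $v_\pm(B)$ over a period is at most $4\bar v$. Summing over the pieces and choosing $n=\lceil\sqrt{\bar v/(\omega L)}\,\rceil$ gives

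$$\Big|\frac2f\langle\dot Ye^{-i\omega t}\rangle-R[v]\Big|\le\frac Cf\Big[\int_0^{2\pi}(v_+-v_-)(f\cos s)\,ds+\sqrt{\omega L\bar v}+\omega L\Big], \tag{13}$$

where $C$ is an absolute constant and

$$R[v]=\frac1{\pi f}\int_0^{2\pi}v(f\cos s)\cos s\,ds. \tag{14}$$

For constant $B$, the equation $\dot Y=B-J\sin Y$ has mean velocity $\rho(B)=\operatorname{sgn}B\,\sqrt{(B^2-J^2)_+}$. Integrating in the variable $\sin s$ gives

$$R[\rho]=(1-J^2/f^2)_+. \tag{15}$$

*Finite signal.* Now fix $\delta,f,\Lambda$, and let $\Omega\to\infty$ and $\omega\to0$ independently. Shifting $u$ by π if necessary, assume $J\ge0$. By (7), every solution eventually satisfies $|p|\le(f+J)/\delta+o(1)$. The bounded quantity $r=\sqrt{p^2+2J(1-\cos u)}$ then obeys

$$\frac{d}{dt}\frac{r^2}2=p(B-\delta p)+O(1/\Omega). \tag{16}$$

Averaging (16) and using Bessel's inequality, we get
$$\tfrac12f^2\operatorname{Re}\chi=\delta\langle p^2\rangle+o(1)\ge\tfrac12\delta f^2|\chi|^2+o(1).$$
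Hence $\delta\omega Q\le1+o(1)$. Equation (16) also gives $\int Bp\,dt\ge-C-O(\ell/\Omega)$ on any interval of length $\ell$.

Suppose $J<f$ and $f>4\delta^2$, and take a small $\eta>0$. Once $B$ rises above $\max(J,2\delta\sqrt J)+2\eta$, we have $\dot p\ge-\delta p+\eta$. So $p\ge\eta/(2\delta)$ after a bounded time. While $p$ has a positive lower bound and $\delta r\le B-\eta/2$, (16) gives $\dot r\ge c>0$, whereas $\dot B=O(\omega)$. After a further bounded time, therefore, $\delta r\ge B-\eta$.

This inequality persists until $B$ falls to $2\delta\sqrt J+2\eta$. Indeed, until then it keeps $p^2\ge r^2-4J$ away from zero, so the preceding argument continues to apply. Throughout this interval,
$$\delta p\ge\sqrt{(B-\eta)^2-4\delta^2J}.$$
The negative half-wave is treated in the same way, and on the remaining intervals we use the lower bound on $\int Bp\,dt$. Letting $\eta\to0$ last, we obtain, with $s_0=\arccos(J/f)$,

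$$\delta\omega Q+o(1)\ge\frac2{\pi f}\int_{-s_0}^{\pi/2}\sqrt{(f^2\cos^2s-4\delta^2J)_+}\,\cos s\,ds\ge\frac12\Big(1-\frac{4\delta^2}f\Big). \tag{17}$$

The last step keeps only $s\ge0$ and uses (15).

If $J>f$, put $u_0=\arcsin(B/J)$ and
$$\mathcal L=\frac{p^2}2+\int_{u_0}^u(J\sin y-B)\,dy+c\,p(u-u_0).$$
For small $c>0$ this is positive definite near $(u_0,0)$, uniformly in time. There it satisfies $\dot{\mathcal L}\le-c'\mathcal L+O(\omega+1/\Omega)$ with $c'>0$. An open set of solutions thus stays in $|u|<\pi$, and for these $Q\le2\pi/f$.

Finally, for $J\le f$ the variable $Y=u+p/\delta$ satisfies
$$|\delta\dot Y-B+J\sin Y|\le\eta_1=2f^2/\delta^2+o(1).$$
Scalar comparison gives (12) with $v_\pm(B)=\rho(B\pm\eta_1)/\delta$ and $L=2\pi$. For $\eta_1\le f$ we have $v_+-v_-\le C\sqrt{f\eta_1}/\delta$. Since $x-Y$ is bounded, (13) and (15) apply to $Q$.

**Result 2.** *Fix $\delta,f,\Lambda$, and let $\Omega\to\infty$, $\omega\to0$.*

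- *If $|J_0(\Lambda)|<f$ and $f>4\delta^2$, every solution has $\frac12(1-4\delta^2/f)-o(1)\le\delta\omega Q\le1+o(1)$.*
- *If $|J_0(\Lambda)|>f$, an open set of solutions has $\delta\omega Q\to0$.*
- *If $|J_0(\Lambda)|\le f<\delta^2/2$, every solution has $\delta\omega Q=1-J_0(\Lambda)^2/f^2+O(\sqrt f/\delta)+o(1)$.*

At weak damping, the resonance therefore fills the windows $|J_0(\Lambda)|<f$, and the smallest response jumps at their edges. The windows do not depend on ω, and they widen with $F$ because the oscillations of $J_0$ decay.

This agrees with the simulations reported in [3] for $f=0.1$. Broad discrete regions appear there for $\delta=0.05$ and $0.1$, which satisfy $f>4\delta^2$. Gradual peaks appear for $\delta=0.5$ and $1$, which satisfy $f<\delta^2/2$.

## 3. Overdamped system

Here Ω is arbitrary. Shift time so that the drive is $F\sin\Omega t$; the phase of the signal plays no role in (13). Put $T=2\pi/\Omega$. For constant $B$, let $v(B)$ be the mean velocity of

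$$\dot x+\sin x=h(t),\qquad h=B+F\sin\Omega t. \tag{18}$$

The function $v$ is continuous, odd and nondecreasing, and $|v-B|\le1$. As for any circle map, displacements differ from $v$ times the elapsed time by a bounded amount. By comparison, (12) holds for (2) with $v_\pm=v$. Thus every solution has

$$\omega Q=R(F,f)+O(\sqrt\omega),\qquad R(F,f):=R[v]. \tag{19}$$

*An exact relation for v.* We use the known linear form of (18) and its symmetries [8, 9]. If $\xi=|\xi|(\cos\frac x2,\sin\frac x2)^T$ solves

$$\dot\xi=A_B(t)\xi,\qquad A_B=\tfrac12(S+hZ),\qquad S=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad Z=\begin{pmatrix}0&-1\\1&0\end{pmatrix}, \tag{20}$$

then $x$ solves (18) and $\frac d{dt}\ln|\xi|^2=\cos x$. Let $U_B(t)$ be the fundamental matrix with $U_B(0)=\mathbf 1$, and let $\|\cdot\|$ be the Frobenius norm.

Because $A_B(-t)=A_{-B}(t)^T$, the propagator from $-t$ to $t$ is $M(t)=U_B(t)U_{-B}(t)^T$. Because $A_B(t+T/2)=SA_{-B}(t)S$, the monodromy matrix is $SM^TSM$, with $M=M(T/4)$. Since $\det M=1$, its trace is
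$$2+(\operatorname{tr}SM)^2-(\operatorname{tr}ZM)^2.$$
The identity $A^TZ=-ZA$ for traceless $A$ gives $\frac d{dt}\operatorname{tr}ZM(t)=-B\operatorname{tr}M(t)$. The trace is therefore $2+\Delta^2-B^2I^2$, where

$$\Delta(B)=\operatorname{tr}SM(T/4),\qquad I(B)=\int_0^{T/4}\operatorname{tr}M(t)\,dt. \tag{21}$$

Both functions are analytic and even in $B$. A trace in $[-2,2]$ equals $2\cos(vT/2)$, so

$$4\sin^2\frac{\pi v}{2\Omega}=B^2I(B)^2-\Delta(B)^2 \tag{22}$$

whenever the right side lies in $[0,4]$. If it is negative, $v/\Omega$ is an even integer. If it exceeds 4, $v/\Omega$ is an odd integer.

Call $F$ *resonant* if $\Delta(0)=0$. At $B=0$ the monodromy is $(SM)^2$ with $\det SM=-1$, so this is exactly the condition that all solutions be periodic. By [8], every Ω has infinitely many such amplitudes. At a resonant $F$, $v(B)>0$ for all $B>0$. At any other $F$, $v$ vanishes for small $B$.

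*Height and shape of the peaks.* Define

$$G=\frac{2I(0)}T=\frac2T\int_0^{T/4}\|U_0(t)\|^2dt,\qquad \lambda=\frac{2\Delta(0)}T. \tag{23}$$

A matrix of determinant one has $\|U\|^2\ge2$, with equality only for rotations. Hence $G>1$.

Let $F_*$ be resonant and let $\eta=|F-F_*|+f^2$ be small. Expanding (22) for $|B|\le f$ gives $v^2=((G^2+O(\eta))B^2-\lambda^2)_+$. By (15) and the monotonicity of $R[v]$ in $|v|$,

$$R(F,f)=G\Big(1-\frac{\lambda^2}{G^2f^2}\Big)_++O(|F-F_*|+f^2). \tag{24}$$

The gain also survives at larger $f$. Where $0<v<\Omega$, the monodromy is elliptic. A periodic substitution $\xi=W(t)\zeta$ with $\det W=1$ then gives $\dot\zeta=\frac v2Z\zeta$. If $B$ is increased by $\beta$, the angle $\vartheta=2\arg\zeta$ obeys
$$\dot\vartheta=v+\beta\big[\tfrac12\|W\|^2+\operatorname{Re}(c(t)e^{i\vartheta})\big]$$
with $c$ periodic. Since $v\notin\Omega\mathbb Z$, the equation $\dot g+ivg=c$ has a periodic solution. The derivative of $\vartheta-\beta\operatorname{Re}(ge^{i\vartheta})$ is $v+\frac\beta2\|W\|^2+O(\beta^2)$.

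Thus $v'(B)$ is the mean of $\frac12\|W\|^2$. It exceeds one, since otherwise $W$ would be a rotation and $|\xi|$ would be constant for every solution. This is an analogue of the rotation-number inequality of Moser and of Deift and Simon [12]. At a resonant $F$ it gives $v(B)>B$ for $0<B<\Omega$.

**Result 3.** *For every Ω, $F$, $f$ and every initial condition, $\omega Q\to R(F,f)$ as $\omega\to0$. At each resonant amplitude, $R>1$ for all $0<f\le\Omega$, and $R\to G>1$ as $f\to0$. Nearby, the line shape is (24). At every other amplitude, $R=0$ for sufficiently small $f$.*

When $\Omega\to\infty$ with $F/\Omega$ fixed, first-order averaging gives $v\to\rho$ with $J=J_0(F/\Omega)$. Hence $R\to(1-J_0(F/\Omega)^2/f^2)_+$. The height in (4) is recovered in this limit, but the width is set by $f$. We now turn to small Ω.

*The first resonance.* Write $s=\Omega t\in[0,\pi/2]$. The function
$$x_*=s-\frac{\Omega\cos s}{1+\sin s}$$
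satisfies $\dot x_*+\sin x_*=(1+\Omega)\sin s+O(\Omega^2)$.

Take $F=1+\Omega+\beta\Omega^2$ with $|\beta|\le\beta_0$, and $0\le B\le\Omega^2$. Let $x$ solve (18) with $x(0)=0$, and put $w=x-x_*$, so that $w(0)=\Omega$. As long as $|w|\le2\Omega$,
$$\dot w=-w\cos s+\Omega^2(\beta\sin s+r(t)),\qquad |r|\le C_0,$$
where $C_0$ is independent of $\beta_0$. Fix $\beta_0=2C_0$.

The Green function of this equation is $\exp[-(\sin s-\sin s')/\Omega]$, which is at most $\exp[-(s-s')^2/(\pi\Omega)]$. Its time integral is therefore $O(\Omega^{-1/2})$. It follows that
$$w=\Omega e^{-\sin s/\Omega}+O(\Omega^{3/2}),$$
and the bound $|w|\le2\Omega$ is never reached. At $s=\pi/2$ the Green function has integral of exact order $\Omega^{-1/2}$, concentrated where $\sin s'\to1$. Consequently

$$\pm\big(x(T/4)-\pi/2\big)\ge c\,\Omega^{3/2}\quad\text{for }F=F_\pm:=1+\Omega\pm\beta_0\Omega^2. \tag{25}$$

Since $\int|w|\,dt=O(\sqrt\Omega)$, integration of $\cos x$ gives

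$$a(t)^2:=\exp\int_0^t\cos x\,dt'=\frac{e^{(1+1/\Omega)\sin s}}{1+\sin s}\big(1+O(\sqrt\Omega)\big). \tag{26}$$

Substitution in (20) verifies that

$$U_B=e^{xZ/2}\begin{pmatrix}a&am\\0&1/a\end{pmatrix},\qquad m=-\int_0^t\frac{\sin x}{a^2}\,dt'. \tag{27}$$

Here $m=O(\Omega)$, because $|x|\le C\Omega(1+t)$ and $a^2\ge ce^{2t/\pi}$. For $B=0$, (27) yields $\|U_0\|^2=a^2(1+m^2)+a^{-2}$ and
$$\Delta(0)=\big[(a^2(1+m^2)-a^{-2})\cos x-2m\sin x\big]_{t=T/4}.$$
By (25) and (26), $\Delta(0)$ changes sign between $F_-$ and $F_+$. So there is a resonant $F_*=1+\Omega+O(\Omega^2)$, in agreement with [11]. Laplace's method in (23) gives, throughout $[F_-,F_+]$,

$$G=G_0\big(1+O(\sqrt\Omega)\big),\qquad G_0=\sqrt{\frac\Omega{8\pi}}\;e^{1+1/\Omega}. \tag{28}$$

It remains to optimize over all $F$ and $f$. We use a reflection. If $x_c\equiv\pi/2\pmod\pi$, then $2x_c-x(T/2-t)$ solves (18) whenever $x$ does. Solutions cannot cross, so

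$$x(T/4)<x_c\quad\Longrightarrow\quad x(T/2-t)<2x_c-x(t)\ \text{ for all }t. \tag{29}$$

*Amplitudes $F\le F_-$.* For $F=F_-$ and $B=\Omega^2$, (27) shows that the solutions starting at $0$ and at $\pi/2$ differ by $O(a^{-2})$ at $T/4$. By (25), the second solution has $x(T/4)<\pi/2$. By comparison, the same holds for all smaller $F$ and $B$.

Now (29) gives $x(T/2)<\pi/2$. On $[T/2,T]$ we have $h<1$, so $x(T)<\pi/2=x(0)$. Thus $v=0$ for $0\le B\le\Omega^2$. Together with $v\le B+1$, this gives

$$R\le1+\Omega^{-2}=o(G_0). \tag{30}$$

*Amplitudes $F\ge F_-$.* We claim that, uniformly in $F$,

$$G\le(1+o(1))G_0. \tag{31}$$

Take $B=0$. Then $\|U_0\|^2$ is the sum of $|\xi|^2$ over the two solutions with $|\xi(0)|=1$ and $x(0)=\pm\pi/2$. For either of them, let $t_1$ be the first positive time at which $x=\pi/2$, or $T/4$ if there is no earlier one. Up to $t_1$ we have $|x|\le\pi/2$.

If $t_1<T/4$, then $h(t_1)>1$. Indeed $\dot x(t_1)\ge0$, and equality would give $\ddot x(t_1)=\dot h>0$, which is impossible on arrival from below. After $t_1$, (20) and the growth of $h$ show that
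$$(\xi_1+\xi_2)^2+\frac{h+1}{h-1}(\xi_1-\xi_2)^2$$
is nonincreasing. This quantity is at least $2|\xi|^2$, with equality at $t_1$. Hence $|\xi(t)|\le|\xi(t_1)|$ on $[t_1,T/4]$.

If $F\ge2$, then $\dot x\ge1/2$ for $s\ge0.85$. So $t_1\le0.85/\Omega+2\pi$, and $|\xi|^2\le e^{t_1}=o(G_0)$.

If $F_-\le F\le2$, let $x_-$ and $\xi_-$ belong to $F_-$, with the same initial data. The solution $x_-$ never crosses $\pi/2$ upward, because it would keep increasing afterwards, whereas $x_-(T/4)<\pi/2$. Thus $|\xi_-|$ is nondecreasing.

Up to $t_1$ we have $0\le x-x_-\le\Omega t^2$. Moreover $x_-\ge-2e^{-t}$, and $\dot x_-\ge F_-\sin s$ while $x_-\le0$. Hence $x_-\ge0$ for $t\ge\Omega^{-1/4}$, and from then until $t_1$, $\cos x\le\cos x_-$. The earlier times change $\ln|\xi|^2$ by at most $\Omega^{1/4}$ relative to $\ln|\xi_-|^2$. Therefore $|\xi|\le(1+o(1))|\xi_-|$ up to $t_1$, and by monotonicity also after it. With (28), this proves (31).

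*Dependence on the bias.* For $B\ge B_0:=e^{-0.9/\Omega}$ we have $v\le B+1=o(G_0)B$. Let $0\le B\le B_0$. A propagator of (20) over a time $t$ has operator norm at most $e^{t/2}$. Variation of constants and the evenness of Δ then give, for $0\le t\le T/4$,
$$\|U_{\pm B}(t)-U_0(t)\|\le CBTe^{T/8},\qquad |\Delta(B)-\Delta(0)|\le CB^2T^2e^{T/4}.$$
Both bounds tend to zero uniformly in $F$, because $\pi/4<0.9$. Hence

$$\operatorname{tr}M>0,\qquad I(B)=(1+o(1))I(0),\qquad \Delta(B)=\Delta(0)+o(1). \tag{32}$$

The first relation forces $v\le\Omega$. To see this, write $M=e^{\alpha Z}P$ with $P$ positive definite and α continuous in $B$. At $B=0$ all the matrices $M(t)$ are positive definite, so the lifted angle α starts from zero. Since $\operatorname{tr}M=\cos\alpha\operatorname{tr}P$, it stays in $(-\pi/2,\pi/2)$.

Of two perpendicular directions, $P$ turns at least one by a nonpositive angle. So one of the solutions with $x(-T/4)=\pm\pi/2$ advances by less than π up to $T/4$. By (29), it advances by less than $2\pi$ in a full period. Thus $v\le\Omega$.

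Put $B_1=2\Omega/(\pi G_0)$. For $F\ge F_-$ and $0\le B\le B_0$, relations (22), (31) and (32) now give

$$v(B)\le\frac{2\Omega}\pi\arcsin\min\big(1,(1+o(1))B/B_1\big). \tag{33}$$

At $F=F_*$, where $\Delta(0)=0$, equality holds up to $o(\Omega)$.

*Optimization over f.* Insert the profile $\frac{2\Omega}\pi\arcsin\min(1,B/B_1)$ in (14) and integrate by parts. The result is $G_0\Psi(f/B_1)$, where

$$\Psi(\mu)=\frac4\pi\int_0^{\min(1,1/\mu)}\sqrt{\frac{1-y^2}{1-\mu^2y^2}}\,dy. \tag{34}$$

This function increases on $[0,1]$. For $\mu=1/k\ge1$ it equals $\frac4\pi kE(k)$. The derivative of $kE$ is $2E-K$, which decreases from $\pi/2$ to $-\infty$. So the maximum of Ψ is attained at $\mu=1/k_*$.

Equations (30) and (33), with the bound for $B\ge B_0$, give $R\le(\Psi(1/k_*)+o(1))G_0$ for all $F$ and $f$. The choice $F=F_*$, $f=B_1/k_*$ attains this bound.

**Result 4.** *The optimal gain obeys (5). It is attained asymptotically at a resonant amplitude $F_*=1+\Omega+O(\Omega^2)$ with $f=2\Omega/(\pi k_*G_0)$. At this amplitude the weak-signal gain is (28), and $R(F_*,\mu B_1)/G_0\to\Psi(\mu)$ for every fixed $\mu>0$.*

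The ceiling $\delta\omega Q\le1$ fails for (1) as well. In the time $t/\delta$, with $\delta\Omega$, $F$ and $f$ fixed, the variable $Y=x+\dot x/\delta$ eventually satisfies (2) up to a force $O(\delta^{-2})$. Apply (13) with $v_\pm(B)=v(B\pm C\delta^{-2})$. As $\delta\to\infty$ and $\delta\omega\to0$, it gives $\delta\omega Q\to R(F,f)$, evaluated at drive frequency $\delta\Omega$. By Result 4 this can be arbitrarily large.

## 4. Conclusions

The formulas (4) miss the number, width and height of the sequential resonances. With inertia and a fast drive, the linear response has three or four peaks at each Bessel zero. A slow signal of finite amplitude resonates on the windows $|J_0|<f$. In the overdamped system every resonance amplifies a weak, sufficiently slow signal beyond the free-particle level, and the best gain grows as $C_*\sqrt\Omega\,e^{1/\Omega}$.

The results of Section 2 are asymptotic in Ω, and no explicit threshold is given for their onset. In (5), ω tends to zero first and the optimal signal is exponentially weak. Noise and the crossover $f\sim\omega$ are not treated.

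The potential $-\cos nx$ considered in [3] is covered by scaling. In the overdamped case, the variables $nx$ and $n^2t$ reduce it to (2) with amplitudes divided by $n$ and frequencies divided by $n^2$, while $\omega Q$ is unchanged. At any fixed drive frequency, the optimal gain is therefore asymptotic to $C_*n^{-1}\sqrt\Omega\,e^{n^2/\Omega}$ as $n\to\infty$.
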